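\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nS}[1]{\|#1\|_{\mathcal S}}
\newcommand{\nH}[1]{\|#1\|_{\mathcal H}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ito}{\mathbin{\bullet}}

\title{A short proof of the Cheridito--Stadje theorem\\
on BSDEs with drivers of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheridito and Stadje proved that a BSDE with path-Lipschitz data and a convex
driver of arbitrary growth has a unique solution with bounded $Z$, and that this
solution is the limit of its random walk discretizations. We prove the whole
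theorem from a one-step Lipschitz estimate, a density argument, a discrete energy
inequality and the usual comparison argument. The only result about BSDEs that we
quote is existence for globally Lipschitz drivers. We use no convex duality,
Malliavin calculus or convergence of filtrations, and we do not invoke the
robustness theorem of Briand, Delyon and M\'emin. Convexity and two of the five
assumptions on the walks are not needed. We also reprove the two companion theorems
on minimal supersolutions, without convexity in $z$ or monotonicity in $y$.
\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented filtration
$(\F_t)$. Write $\mathcal C=C([0,T];\R^d)$ and $\|w\|_t=\sup_{s\le t}|w(s)|$. For
processes, adapted or not, put
\[
\nS{X}^2=\E\sup_{t\le T}|X_t|^2,\qquad \nH{X}^2=\E\int_0^T|X_t|^2\,dt .
\]
Stochastic integrals are written $(H\ito X)_t=\int_{(0,t]}H_s\,dX_s$.

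A \emph{driver} is a function $f:[0,T]\times\mathcal C\times\R\times\R^d\to\R$ that
is measurable for the product of the predictable and Borel $\sigma$-fields. A
\emph{supersolution} for the data $(f,\xi)$ is a predictable triple $(Y,Z,A)$ such
that $Y$ is RCLL, $A$ is increasing and RCLL with $A_0=0$,
$\int_0^T(|f(s,W,Y_s,Z_s)|+|Z_s|^2)\,ds<\infty$ a.s., and
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,W,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s+A_T-A_t,\qquad 0\le t\le T .
\end{equation}
If $A=0$, then $(Y,Z)$ is a \emph{solution}. We keep the labels of \cite{CS12} for
the hypotheses.
\begin{itemize}
\item[(f2)] $a:=\sup_{t,w}|f(t,w,0,0)|<\infty$.
\item[(f3)] $|f(t,w,y,z)-f(t,w',y',z)|\le K(\|w-w'\|_t+|y-y'|)$ for a constant $K$.
\item[(f4)] For each $r$ there is $b_r$ such that
$|f(t,w,y,z)-f(t,w,y,z')|\le b_r|z-z'|$ if $|z|,|z'|\le r$.
\item[(f5)] For each $r$, the function $f$ is bounded below on $\{|y|\le r\}$.
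\end{itemize}

The \emph{walks} $W^N$ are processes on the same probability space, starting at
$0$, with the following properties. We suppress the dependence of
$n,t_i,\Delta_i,h,\eta_i$ on $N$.
\begin{itemize}
\item[(W1)] $W^N$ is constant on the intervals $[t_i,t_{i+1})$ of a grid
$0=t_0<\dots<t_n=T$. With $\Delta_i=t_{i+1}-t_i$, the mesh $h=\max_i\Delta_i$ tends
to $0$ as $N\to\infty$.
\item[(W2)] $\nS{W^N-W}\to0$.
\item[(W4)] The increments $\eta_i=W^N_{t_{i+1}}-W^N_{t_i}$ are independent and
centred, with covariance matrices $\Delta_iI_d$.
\end{itemize}
Let $\fl t$ be the last grid point in $[0,t]$. Walks always exist: take
$W^N_t=W_{\fl t}$.

Three further hypotheses are made in \cite{CS12}, and we do not use them: (f1) $f$
is convex in $z$; (W3) each $\eta_i$ takes finitely many values; (W5)
$|\eta_i|/\sqrt{\Delta_i}$ is bounded uniformly in $i$ and $N$.

Let $\F^N_i=\sigma(\eta_0,\dots,\eta_{i-1})$ and $\E_i=\E[\,\cdot\mid\F^N_i]$. Let
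$\bar W^N$ be the linear interpolation of $W^N$ between grid points, and set
$\hat W^N_t=\bar W^N_{(t-h)^+}$. Given $\varphi:\mathcal C\to\R$, the difference
equation of \cite{CS12} is
\begin{equation}\label{scheme}
Y^N_n=\varphi(\hat W^N),\qquad
Y^N_i=Y^N_{i+1}+\int_{t_i}^{t_{i+1}}f(s,\hat W^N,Y^N_i,Z^N_i)\,ds
-Z^N_i\cdot\eta_i-m_i .
\end{equation}
The unknowns are $Y^N_i,Z^N_i\in L^2(\F^N_i)$ and $m_i\in L^2(\F^N_{i+1})$, subject
to $\E_im_i=0$ and $\E_i[m_i\eta_i]=0$. Under (W3), square integrability is
automatic. As processes in continuous time, $Y^N$ equals $Y^N_i$ on
$[t_i,t_{i+1})$ and $Y^N_n$ at $T$, $Z^N$ equals $Z^N_i$ on $(t_i,t_{i+1}]$, and
$M^N_t=\sum_{t_{i+1}\le t}m_i$.

\subsection{Results}

Theorem \ref{A} contains the main theorem of \cite{CS12} (Theorem 2.4 in the arXiv
version).

\begin{theorem}\label{A}
Assume {\rm(f2)--(f4)}. Let $\xi=\varphi(W)$, where $\varphi$ is $L$-Lipschitz for
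$\|\cdot\|_T$.
\begin{enumerate}
\item[\rm(a)] There is a unique solution $(Y,Z)$ for $(f,\xi)$ with bounded $Z$. If
$\varphi$ is bounded, so is $Y$.
\item[\rm(b)] If $(f',\xi')$ satisfies the same assumptions, $f'\ge f$ and
$\xi'\ge\xi$, then its solution with bounded $Z'$ satisfies $Y'_t\ge Y_t$ for all
$t$.
\item[\rm(c)] Assume {\rm(W1), (W2), (W4)}. For large $N$, \eqref{scheme} has a
unique solution, and
\begin{equation}\label{conv1}
\nS{Y^N-Y}+\nH{Z^N-Z}+\nS{Z^N\ito W^N-Z\ito W}+\nS{M^N}\to0 .
\end{equation}
Moreover, with $\langle W^N\rangle_t=\fl t$, we have in $L^1$
\begin{equation}\label{conv2}
\sup_t\Big(\Big|\int_0^t\!Z^N_s\,d\langle W^N\rangle_s-\int_0^t\!Z_s\,ds\Big|^2
+\Big|\int_0^t\!|Z^N_s|^2d\langle W^N\rangle_s-\int_0^t\!|Z_s|^2ds\Big|\Big)\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{B} contains the other two theorems of \cite{CS12} (2.5 and 2.7). Recall
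that $Z$ is \emph{BMO} if $\E[\int_\tau^T|Z_s|^2ds\mid\F_\tau]$ is bounded uniformly
over all stopping times $\tau\le T$.

\begin{theorem}\label{B}
Assume {\rm(f2)--(f5)}. Let bounded Lipschitz functions $\varphi^k$ converge to a
bounded function $\varphi$, either {\rm(i)} uniformly, or {\rm(ii)} pointwise and
increasingly. Let $(Y^k,Z^k)$ be the solution for $(f,\varphi^k(W))$ with bounded
$Z^k$. Then there is a supersolution $(Y,Z,A)$ for $(f,\varphi(W))$, with $Y$
bounded and $Z$ BMO, which has the following properties.

In case {\rm(i)}, $Y$ is continuous, $\sup_t|Y^k_t-Y_t|\to0$ in $L^\infty$, and
$\nH{Z^k-Z}\to0$. In case {\rm(ii)}, a.s.\ $Y^k_t\uparrow Y_t$ for all $t$. In both
cases, $Y\le Y'$ for every supersolution $(Y',Z',A')$ with bounded $Y'$ and data
$f'\ge f$, $\xi'\ge\varphi(W)$. In particular $(Y,Z,A)$ is the minimal bounded
supersolution.
\end{theorem}

As in \cite{CS12}, the choice $\varphi^k(w)=\inf_v\{\varphi(v)+k\|v-w\|_T\}$ covers
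all bounded uniformly continuous $\varphi$ in case (i), and all bounded lower
semicontinuous $\varphi$ in case (ii).

\subsection{Previous work}

Theorem \ref{A} has two difficulties.

\emph{The bound on $Z$.} Cheridito and Stadje \cite{CS12} bound $Z^N$ through an
implicit convex dual representation of \eqref{scheme}. In \cite{CS13} they treat
non-convex drivers of subquadratic growth by a discrete comparison theorem. In
continuous time, Cheridito and Nam \cite{CN} allow non-convex drivers of arbitrary
growth. They use Malliavin calculus and assume a Lipschitz condition on the
Malliavin derivative of the driver. Related bounds are in \cite{BE,Nam,BR}. So it is
known that convexity is not essential for existence. These continuous-time bounds do
not give part (c).

\emph{The passage to the limit.} The processes $W^N$ and $W$ need not be martingales
in a common filtration, so the usual stability estimate does not apply to $Y^N-Y$.
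Both \cite{CS12} and \cite{CS13} rely here on the robustness theorem of Briand,
Delyon and M\'emin \cite{BDM}, which the appendix of \cite{CS12} adapts to the
present setting. Its proof runs Picard iterations for both equations, controls them
uniformly in $N$, and passes to the limit in each iterate. That last step needs weak
convergence of filtrations and a stability theorem for martingale representations.
The much more general theorem of Papapantoleon, Possama\"i and Saplaouras \cite{PPS}
follows the same plan. The simplest complete route to Theorem 2.4 of \cite{CS12}
that we know of is a discrete bound on $Z^N$ followed by this theory.

For supersolutions, \cite{CS12} uses duality over BMO densities, the
Barlow--Protter convergence theorem, and arguments of Delbaen, Hu and Bao. Minimal
supersolutions for more general terminal conditions are constructed in \cite{DHK}
for convex monotone drivers, and in \cite{HKM} for non-convex drivers satisfying a
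normalization condition.

\subsection{What is new}

The main contribution is the proof of Theorem \ref{A} in Sections
\ref{s:bound}--\ref{s:end}.
\begin{enumerate}
\item The robustness theorem, and the theory beneath it, is replaced by Lemmas
\ref{transfer} and \ref{limit}. We copy the \emph{known} continuous solution onto the
walk by a density argument. The copy almost solves \eqref{scheme}, so an energy
inequality within the filtration of the walk finishes the proof. We never take a
limit of conditional expectations in varying filtrations.
\item The dual representation is replaced by Lemma \ref{bound}. A single backward
induction solves \eqref{scheme} and bounds $Z^N$, with no change of measure. Since
Gaussian increments are allowed, the existence proof also needs no coupling of a
Bernoulli walk with $W$.
\end{enumerate}
The statements are also stronger than in \cite{CS12}. Hypotheses (f1), (W3) and (W5)
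are removed. Theorem \ref{B} needs no monotonicity in $y$, and in case (i) it
improves the convergence of $(\int_0^T|Z^k-Z|^2dt)^{1/2}$ from $L^1$ to $L^2$.

Several ingredients are borrowed. Linearization with the weight $1+\beta\cdot\eta_i$
is used by Chassagneux and Richou \cite{CR}, who keep the weight positive by
truncation. Estimating an error by a residual and a terminal mismatch is the idea of
a posteriori estimates; see Bender and Steiner \cite{BS}, and \cite{RSZ}. The $L^2$
convergence of discrete It\^o integrals is studied by Bender and Parczewski
\cite{BP}. Lemma \ref{comp} is the comparison argument of El Karoui, Peng and Quenez
\cite{EPQ}. Section \ref{s:super} is in the spirit of Peng's monotonic limit theorem
\cite{Peng}, and adapts the truncation argument of Boccardo and Murat \cite{BM}.

We prove everything we need from these sources. Beyond textbook analysis and It\^o
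calculus we quote one result, which \cite{CS12} also uses.

\medskip\noindent
\textbf{Theorem} (Pardoux and Peng \cite{PP}). \emph{If $\xi\in L^2(\F_T)$ and the
driver satisfies {\rm(f2)} and is Lipschitz in $(y,z)$ uniformly in $(t,w)$, then
there is a solution with $\nS Y+\nH Z<\infty$.}

\section{Solving the difference equation}\label{s:bound}

Put $\Lambda=(1+L)e^{1+2KT}$, $R=\sqrt d\,\Lambda$ and $b=b_R$. Note that $R$ does
not depend on the constants in (f4).

\begin{lemma}\label{bound}
Under the assumptions of Theorem \ref{A}{\rm(c)}, for large $N$ equation
\eqref{scheme} has a unique solution, and $|Z^N|\le R$.
\end{lemma}

\begin{proof}
Let $J_i=(b|\eta_i|-1)^+$ and $\theta_i=2\E J_i$. Since $\eta_i$ is centred,
\begin{equation}\label{weight}
\E|1+\beta\cdot\eta_i|=1+2\E(1+\beta\cdot\eta_i)^-\le1+\theta_i
\qquad\text{for all }\beta\in\R^d,\ |\beta|\le b .
\end{equation}
We claim that $\sum_i\theta_i\to0$. (Under (W5), every $\theta_i$ is $0$ for large
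$N$.) As $W$ is continuous, $\max_i|\eta_i|\le2\|W^N-W\|_T\to0$ in $L^2$. Hence
$J=\max_iJ_i$ satisfies $\E J\to0$ and $\PP(J=0)\to1$. The claim follows because, by
independence,
\[
\PP(J=0)\sum_i\E J_i\le\sum_i\E\big[J_i\,1_{\{J_j=0\text{ for all }j\ne i\}}\big]
\le\E J .
\]
Fix $N$ so large that $\sum_i\theta_i\le1$ and $Kh\le\frac12$. Define
\[
L_n=L,\qquad 1+L_i=\frac{1+\theta_i}{1-K\Delta_i}\,(1+L_{i+1}).
\]
Since $(1-u)^{-1}\le e^{2u}$ on $[0,\frac12]$, we have $L_i\le\Lambda$ for all $i$.

Give discrete paths $x=(x_0,\dots,x_i)$, $x_0=0$, the norm $\|x\|=\max_j|x_j|$. Let
$\hat x$ be the delayed interpolation of $x$, defined like $\hat W^N$. Since
$t_{i+1}-h\le t_i$, it is determined on $[0,t_{i+1}]$ by $x_0,\dots,x_i$, and
$x\mapsto\hat x$ is $1$-Lipschitz. By (f3),
\[
F_i(x,y,z)=\int_{t_i}^{t_{i+1}}f(s,\hat x,y,z)\,ds
\]
is well defined and $K\Delta_i$-Lipschitz in $x$ and in $y$. Write
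$\mathbf W_i=(W^N_{t_0},\dots,W^N_{t_i})$. Given $Y^N_{i+1}\in L^2$, we apply $\E_i$
and $\E_i[\,\cdot\,\eta_i]$ to see that step $i$ of \eqref{scheme} is equivalent to
\begin{equation}\label{step}
Z^N_i=\Delta_i^{-1}\E_i[Y^N_{i+1}\eta_i],\qquad
Y^N_i=\E_iY^N_{i+1}+F_i(\mathbf W_i,Y^N_i,Z^N_i),
\end{equation}
together with $m_i=Y^N_{i+1}-\E_iY^N_{i+1}-Z^N_i\cdot\eta_i$. The equation for
$Y^N_i$ is a fixed point equation for a contraction of $\R$. This gives uniqueness.

We construct the solution backwards in the form $Y^N_i=u_i(\mathbf W_i)$, where $u_i$
is $L_i$-Lipschitz. Start with $u_n(x)=\varphi(\hat x)$. Given $u_{i+1}$, define
\[
X_x=u_{i+1}(x,x_i+\eta_i),\qquad v_i(x)=\Delta_i^{-1}\E[X_x\eta_i],\qquad
u_i(x)=\E X_x+F_i\big(x,u_i(x),v_i(x)\big).
\]
For a unit vector $\nu$, the Cauchy--Schwarz inequality gives
\[
\Delta_i|\nu\cdot v_i(x)|=\big|\E[(X_x-u_{i+1}(x,x_i))\,\nu\cdot\eta_i]\big|
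\le\Lambda\,\E[|\eta_i|\,|\nu\cdot\eta_i|]\le\Lambda\sqrt d\,\Delta_i .
\]
Thus $|v_i|\le R$. Given two paths $x,x'$, (f4) therefore provides a deterministic
vector $\beta$ with $|\beta|\le b$ and
\[
F_i(x,u_i(x),v_i(x))-F_i(x,u_i(x),v_i(x'))
=\Delta_i\,\beta\cdot(v_i(x)-v_i(x'))=\E[(X_x-X_{x'})\,\beta\cdot\eta_i].
\]
Consequently
\[
|u_i(x)-u_i(x')|\le\big|\E[(1+\beta\cdot\eta_i)(X_x-X_{x'})]\big|
+K\Delta_i\big(\|x-x'\|+|u_i(x)-u_i(x')|\big).
\]
Now $|X_x-X_{x'}|\le L_{i+1}\|x-x'\|$. By \eqref{weight}, $u_i$ is Lipschitz with
constant at most
\[
\frac{(1+\theta_i)L_{i+1}+K\Delta_i}{1-K\Delta_i}\le L_i ,
\]
which completes the induction. The variables $Y^N_i=u_i(\mathbf W_i)$ and
$Z^N_i=v_i(\mathbf W_i)$ are square integrable. They satisfy \eqref{step} because
$\eta_i$ is independent of $\F^N_i$.
\end{proof}

\section{Passing to the limit}\label{s:limit}

An \emph{$N$-step process} is a process $V=\sum_iV_i1_{(t_i,t_{i+1}]}$ with
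$V_i\in L^2(\F^N_i)$.

\begin{lemma}\label{transfer}
Let $H$ be $\R^d$-valued and $(\F_t)$-predictable, with $\nH H<\infty$. There are
$N$-step processes $V^N$ such that $\nH{V^N-H}+\nS{V^N\ito W^N-H\ito W}\to0$.
\end{lemma}

\begin{proof}
Let $\rho_N(H)$ be the infimum of this sum over all $N$-step processes. Then
$\rho_N$ is a seminorm. Taking $V=0$ and using Doob's inequality gives
$\rho_N(H)\le3\nH H$. So the processes $H$ with $\rho_N(H)\to0$ form a closed linear
space. Elementary processes are dense, and bounded continuous cylinder functions are
dense in each $L^2(\F_p)$. It is therefore enough to treat
\[
H=\gamma1_{(p,q]},\qquad \gamma=g(W_{s_1},\dots,W_{s_k}),\qquad
s_1,\dots,s_k\le p<q,
\]
with $g$ bounded and continuous. Put $\gamma^N=g(W^N_{s_1},\dots,W^N_{s_k})$ and
$V^N=\gamma^N1_{(\fl p,\fl q]}$. Since $W^N_s=W^N_{\fl s}$, this is an $N$-step
process, and $(V^N\ito W^N)_t=\gamma^N\cdot(W^N_{q\wedge t}-W^N_{p\wedge t})$. Hence
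\[
\|V^N\ito W^N-H\ito W\|_T\le2\|g\|_\infty\|W^N-W\|_T+2|\gamma^N-\gamma|\,\|W\|_T .
\]
The $\gamma^N$ are uniformly bounded and tend to $\gamma$ in probability. Both
required limits now follow from (W1), (W2) and dominated convergence.
\end{proof}

\begin{lemma}\label{limit}
In the setting of Theorem \ref{A}{\rm(c)}, suppose that $f$ is $b$-Lipschitz in $z$
on all of $\R^d$. Let $(Y,Z)$ be a solution with $\nS Y+\nH Z<\infty$, and let
$(Y^N,Z^N,M^N)$ solve \eqref{scheme} for large $N$. Then \eqref{conv1} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: copy the solution onto the walk.} Let $G_s=f(s,W,Y_s,Z_s)$. Take $V^N$
from Lemma \ref{transfer} with $H=Z$. The same lemma with $H=(G,0,\dots,0)$ gives
scalar $N$-step processes $G^N$ with $\nH{G^N-G}\to0$. Recall that $Y_0$ is a
constant, and set
\[
U^N_t=Y_0-\int_0^{\fl t}G^N_s\,ds+(V^N\ito W^N)_t .
\]
We have $Y_t=Y_0-\int_0^tG_s\,ds+(Z\ito W)_t$ and
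$|\int_{\fl t}^tG_s\,ds|^2\le h\int_0^TG_s^2\,ds$. Hence $\nS{U^N-Y}\to0$. Also
$\nS{\hat W^N-W}\to0$, since
\[
\|\hat W^N-W\|_T\le\|W^N-W\|_T+\sup_{|s-t|\le2h}|W_s-W_t| .
\]
Define the residual $r_s=f(s,\hat W^N,U^N_s,V^N_s)-G^N_s$. As $f$ is Lipschitz, both
of its terms tend to $G$ in $\nH\cdot$. Likewise $\varphi(\hat W^N)$ and $U^N_T$
both tend to $\xi$ in $L^2$. Thus
\[
\varepsilon_N:=\E|\varphi(\hat W^N)-U^N_T|^2+\nH r^2\to0 .
\]

\emph{Step 2: compare the copy with the discrete solution.} Put
$e_i=Y^N_i-U^N_{t_i}$ and $\zeta_i=Z^N_i-V^N_i$. Then
\begin{equation}\label{err}
e_{i+1}=(e_i-D_i)+\zeta_i\cdot\eta_i+m_i,\qquad
D_i=\int_{t_i}^{t_{i+1}}\big(f(s,\hat W^N,Y^N_i,Z^N_i)-G^N_s\big)\,ds .
\end{equation}
Since $e_i-D_i$ and $\zeta_i$ are $\F^N_i$-measurable, the three summands of
$e_{i+1}$ are orthogonal in $L^2$. Moreover
\begin{equation}\label{D}
|D_i|\le\int_{t_i}^{t_{i+1}}\big(K|e_i|+b|\zeta_i|+|r_s|\big)\,ds .
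\end{equation}
With $c=2K+2b^2+1$ this gives
$2|e_iD_i|\le c\Delta_ie_i^2+\frac12\Delta_i|\zeta_i|^2+\int_{t_i}^{t_{i+1}}r_s^2\,ds$.
Square \eqref{err}, take expectations, and use $(e_i-D_i)^2\ge e_i^2-2|e_iD_i|$:
\begin{equation}\label{energy}
(1-c\Delta_i)\,\E e_i^2+\tfrac12\Delta_i\E|\zeta_i|^2+\E m_i^2
\le\E e_{i+1}^2+\E\int_{t_i}^{t_{i+1}}r_s^2\,ds .
\end{equation}
Once $ch\le\frac12$, iterating \eqref{energy} backwards gives
$\max_i\E e_i^2\le\exp(2cT)\,\varepsilon_N$. Summing \eqref{energy} over $i$ then
gives
\[
\tfrac12\nH{Z^N-V^N}^2+\E|M^N_T|^2\le\big(1+cT\exp(2cT)\big)\varepsilon_N\to0 .
\]
By Doob's inequality, $\nS{(Z^N-V^N)\ito W^N}+\nS{M^N}\to0$. By \eqref{D},
$\sum_i|D_i|\to0$ in $L^2$. So \eqref{err} yields
\[
\|Y^N-U^N\|_T\le|e_0|+\sum_i|D_i|+\|(Z^N-V^N)\ito W^N\|_T+\|M^N\|_T\to0
\quad\text{in }L^2 .
\]
Together with the convergence of $U^N$, $V^N$ and $V^N\ito W^N$ from Step 1, this
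proves \eqref{conv1}.
\end{proof}

\section{Comparison, and the proof of Theorem \ref{A}}\label{s:end}

\begin{lemma}\label{comp}
Let $f,f'$ be any drivers. Let $(Y,Z)$ be a solution for $(f,\xi)$ and $(Y',Z',A')$
a supersolution for $(f',\xi')$, with $\nS Y+\nS{Y'}<\infty$. Suppose that, for
constants $\kappa,\lambda,K,B\ge0$, we have $\xi-\xi'\le\kappa$ and
\[
f(t,W,Y_t,Z_t)-f'(t,W,Y'_t,Z'_t)\le\lambda+K|Y_t-Y'_t|+B|Z_t-Z'_t|
\qquad dt\otimes d\PP\text{-a.e.}
\]
Then $Y_t-Y'_t\le e^{KT}(\kappa+\lambda T)$ for all $t$.
\end{lemma}

\begin{proof}
Let $\alpha=K\operatorname{sgn}(Y-Y')$ and $\beta=B(Z-Z')/|Z-Z'|$, with $0/0=0$. Let
$d\Gamma=\Gamma(\alpha\,dt+\beta\,dW)$, $\Gamma_0=1$. As $\alpha$ and $\beta$ are
bounded, $\nS\Gamma<\infty$, and $\E[\Gamma_s\mid\F_t]\le e^{KT}\Gamma_t$ for
$s\ge t$. By the product rule and the hypothesis,
$\Gamma_t(Y_t-Y'_t)+\lambda\int_0^t\Gamma_s\,ds$ is a local submartingale. Its
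supremum in absolute value is integrable, so it is a submartingale. Hence
\[
\Gamma_t(Y_t-Y'_t)\le\E\Big[\kappa\Gamma_T+\lambda\int_t^T\Gamma_s\,ds\Bigm|\F_t\Big]
\le\Gamma_t\,e^{KT}(\kappa+\lambda T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Existence and convergence.} Take any walks satisfying (W1), (W2) and (W4). Let
$\pi$ be the projection of $\R^d$ onto the ball $\{|z|\le R\}$. The driver
$\tilde f(t,w,y,z)=f(t,w,y,\pi(z))$ satisfies (f2) and (f3) and is $b$-Lipschitz in
$z$. Let $(Y,Z)$ be the Pardoux--Peng solution for $(\tilde f,\xi)$.

By Lemma \ref{bound}, for large $N$ equation \eqref{scheme} has a unique solution,
and $|Z^N|\le R$. This solution therefore also solves \eqref{scheme} with $\tilde f$
in place of $f$. Lemma \ref{limit}, applied to $\tilde f$, gives \eqref{conv1}. In
particular $|Z|\le R$ a.e., so $(Y,Z)$ is a solution for $(f,\xi)$ with bounded $Z$.

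Integrating an $N$-step process against $d\langle W^N\rangle$ up to $t$ is the same
as integrating it against $ds$ up to $\fl t$. So the expression in \eqref{conv2} is
at most $(I+Rh)^2+2RI+R^2h$, where $I=\int_0^T|Z^N_s-Z_s|\,ds$. Since $I\to0$ in
$L^2$, \eqref{conv2} follows.

\emph{Comparison and uniqueness.} Let $(Y,Z)$ now be any solution with bounded $Z$,
say $|Z|\le r$. Then
\begin{equation}\label{growth}
|f(t,W,Y_t,Z_t)|\le a+K|Y_t|+b_r|Z_t| .
\end{equation}
Apply Gronwall's lemma pathwise to the equation read forward from the constant
$Y_0$. It gives $\|Y\|_T\le e^{KT}(|Y_0|+(a+rb_r)T+\|Z\ito W\|_T)$, so
$\nS Y<\infty$.

The same holds for $(Y',Z')$ as in (b), and we may assume $|Z'|\le r$. Since
$f'\ge f$, conditions (f3) and (f4) give the hypothesis of Lemma \ref{comp} with
$\kappa=\lambda=0$ and $B=b_r$. This proves (b). Taking $(f',\xi')=(f,\xi)$ shows
that $Y$ is unique. Hence so are its martingale part $Z\ito W$ and, a.e., $Z$.

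\emph{Boundedness.} The pair $(0,0)$ is a solution for the data $(0,0)$. By
\eqref{growth}, Lemma \ref{comp} with $\lambda=a$ compares it with $(Y,Z)$ in both
directions. For bounded $\xi$ we obtain
\begin{equation}\label{Ybound}
|Y_t|\le e^{KT}(\|\xi\|_\infty+aT)\qquad\text{for all }t .
\end{equation}
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:super}

Write $\xi^k=\varphi^k(W)$ and $\xi=\varphi(W)$.

\medskip\noindent\emph{Convergence of $Y^k$.}
The $\xi^k$ are uniformly bounded in both cases, so by \eqref{Ybound} the $Y^k$ are
uniformly bounded. In case (i), Lemma \ref{comp} gives
$|Y^k-Y^l|\le e^{KT}\|\xi^k-\xi^l\|_\infty$. In case (ii), $Y^k$ increases with $k$
by Theorem \ref{A}(b). So $Y^k$ converges in the stated sense to a bounded
predictable process $Y$ with $Y_T=\xi$. Its paths are continuous in case (i) and
lower semicontinuous in case (ii).

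\medskip\noindent\emph{Convergence of $Z^k$.}
By (f5) there is $c\ge0$ such that $g^k_t:=f(t,W,Y^k_t,Z^k_t)+c\ge0$ for all $k$.
The processes $X^k_t=Y^k_t-ct$ are bounded by a common constant $C$, and
$dX^k=-g^k\,dt+Z^k\,dW$. Taking expectations in this equation, and applying It\^o's
formula to $(C-X^k)^2$, we get
\begin{equation}\label{apriori}
\E\int_0^Tg^k_s\,ds\le2C,\qquad
\E\Big[\int_\tau^T|Z^k_s|^2ds\Bigm|\F_\tau\Big]\le4C^2
\quad\text{for all stopping times }\tau\le T .
\end{equation}
For $\delta>0$ let $\psi(x)=\delta\sqrt{\delta^2+x^2}-\delta^2$. Then
$0\le\psi(x)\le\delta|x|$, $|\psi'|\le\delta$, and
$\psi''\ge\frac13 1_{[-\delta,\delta]}$. It\^o's formula for $\psi(X^k-X^l)$ gives
\begin{equation}\label{trunc}
\frac16\,\E\int_0^T1_{\{|Y^k_s-Y^l_s|\le\delta\}}|Z^k_s-Z^l_s|^2ds
\le2C\delta+\delta\,\E\int_0^T(g^k_s+g^l_s)\,ds\le6C\delta .
\end{equation}
With $\mu=dt\otimes d\PP$, it follows that
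\[
\mu(|Z^k-Z^l|>\varepsilon)\le\mu(|Y^k-Y^l|>\delta)+36C\delta/\varepsilon^2 .
\]
Letting $k,l\to\infty$ and then $\delta\to0$ shows that $Z^k$ converges in measure
to a predictable process $Z$. By \eqref{apriori} and Fatou's lemma, $Z$ is BMO. In
case (i) the indicator in \eqref{trunc} equals $1$ for large $k,l$, so
$\nH{Z^k-Z}\to0$.

\medskip\noindent\emph{The limit is a supersolution.}
Pass to a subsequence along which $Z^k\to Z$ $\mu$-a.e. Then
$g^k\to g:=f(\cdot,W,Y,Z)+c$ $\mu$-a.e. Since $(Z^k)$ is bounded in $L^2(\mu)$, it
also converges weakly to $Z$. By Mazur's lemma there are finite convex combinations
$\tilde Z^k$ of $Z^k,Z^{k+1},\dots$ with $\nH{\tilde Z^k-Z}\le2^{-k}$. By Doob's
inequality, $\tilde Z^k\ito W\to Z\ito W$ uniformly, a.s.

Form $\tilde g^k$ and $\tilde X^k$ with the same weights. Then $\tilde g^k\to g$
$\mu$-a.e., and a.s.\ $\tilde X^k_t\to X_t:=Y_t-ct$ for all $t$. Fatou's lemma gives,
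a.s.\ and simultaneously for all $s\le t$,
\[
X_s-X_t+\int_s^tZ_u\,dW_u=\lim_k\int_s^t\tilde g^k_u\,du\ge\int_s^tg_u\,du .
\]
So $g$ is a.s.\ integrable in time, and the predictable process
\[
A_t=Y_0-Y_t-\int_0^tf(u,W,Y_u,Z_u)\,du+(Z\ito W)_t
\]
is increasing. It is upper semicontinuous because $Y$ is lower semicontinuous. An
increasing upper semicontinuous function is right-continuous. Hence $A$ and $Y$ are
RCLL, and $(Y,Z,A)$ is a supersolution.

\medskip\noindent\emph{Minimality.}
Fix $k$ and let $|Z^k|\le r$. There is a constant $B$, depending on $k$, such that
\[
f(t,W,Y^k_t,Z^k_t)-f(t,W,Y^k_t,z)\le B|Z^k_t-z|\qquad\text{for all }z\in\R^d .
\]
For $|z|\le r+1$ this is (f4). For $|z|>r+1$ we have $|Z^k_t-z|\ge1$, while the left
side is bounded above by \eqref{growth} and (f5).

Now let $(Y',Z',A')$ be as in the theorem. Taking $z=Z'_t$ and using (f3) and
$f'\ge f$, we see that Lemma \ref{comp} applies to $(Y^k,Z^k)$ and $(Y',Z',A')$ with
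$\lambda=0$. It gives $Y^k-Y'\le e^{KT}\|(\xi^k-\xi)^+\|_\infty$. The right side
tends to $0$ in case (i) and is $0$ in case (ii). Hence $Y\le Y'$. \qed

\end{document}
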